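\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16cm, textheight=24cm, marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\CQuot}{CQuot}
\DeclareMathOperator{\Iar}{Iar}
\DeclareMathOperator{\CQ}{CQ}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\newcommand{\kk}{\Bbbk}
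\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\comp}{\mathcal{C}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bA}{\mathbb{A}}

\begin{document}

\title{The Iarrobino scheme: an incidence locus in a Grassmann bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of Jelisiejew's Iarrobino scheme and self-dual
Quot scheme, and short proofs of his theorems about them on smooth curves.
A quadric is replaced by its space of self-adjoint operators, and limits are
taken in a Grassmannian. The compatible bundle is then tautological, and
self-duality becomes an inclusion of linear spaces. The proofs work over any
field of characteristic different from two and assume nothing about completed
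quadrics or wonderful compactifications.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a quasi-projective scheme over a field $\kk$ in which $2$ is
invertible, and let $d\geq 1$. Jelisiejew~\cite{Jel} introduced the Iarrobino
scheme $\Iar_d(X)$, a self-dual counterpart of the Hilbert scheme $\Hilb_d(X)$.
Its points are finite subschemes $Z\subseteq X$ with a filtration of $\OO_Z$
and a symmetric self-duality on each graded piece.

In this work we derive the main theorems of~\cite{Jel} from the following
description. A point of $\Iar_d(X)$ is a subscheme $Z$ with a linear space $J$,
\[
    \OO_Z\subseteq J\subseteq \End_{\kk}(\OO_Z),
\]
where \emph{$J$ is a limit of conjugates of the space of symmetric matrices}.
The filtration and all the self-dualities can be read off from $J$.

\subsection{The Iarrobino scheme and its Quot version}

The main result is the existence theorem~\cite[Theorem~1.1]{Jel}.

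\begin{theorem}[Definition~\ref{def:Iar}, Proposition~\ref{prop:IarPoints}]
\label{thm:existence}
There exist a quasi-projective scheme $\Iar_d(X)$ and a projective morphism
$\tau_X\colon\Iar_d(X)\to\Hilb_d(X)$ with the following property. The
$\kk$-points of $\Iar_d(X)$ over $[Z]$ are in bijection with chains of closed
subschemes
\[
    Z=Z_0\supsetneq Z_1\supsetneq\ldots\supsetneq Z_\ell=\emptyset,
\]
of arbitrary length $\ell$, equipped with symmetric isomorphisms of
$\OO_X$-modules
\[
    q_i\colon (I_{Z_{i+1}}/I_{Z_i})^{\vee}\to I_{Z_{i+1}}/I_{Z_i},
    \qquad 0\leq i<\ell,
\]
each taken up to a scalar.
\end{theorem}

The same construction gives the self-dual Quot scheme $\CQuot_d(\cE)$ of a
coherent sheaf $\cE$. In~\S\ref{ssec:comparison} we check that both schemes
are those of~\cite{Jel}, including the scheme structure. The next two
statements are therefore~\cite[Theorems~1.3 and~1.4]{Jel}.

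\begin{theorem}[\S\ref{ssec:curves}]\label{thm:quot}
Let $C$ be a smooth geometrically connected curve and let $\cE$ be locally free
of rank $r\geq1$ on $C$. Then $\CQuot_d(\cE)$ is smooth and geometrically
irreducible, of dimension $d(1+r)-1$.
\end{theorem}

\begin{theorem}[\S\ref{ssec:curves}]\label{thm:hilb}
For $C$ as above, $\Iar_d(C)$ is smooth and irreducible, of dimension $2d-1$.
The morphism $\tau_C$ is flat and projective, and
$(\tau_C)_*\OO_{\Iar_d(C)}=\OO_{\Hilb_d(C)}$. Its fibres are geometrically
integral of dimension $d-1$. They are complete intersections: local parameters
on $\Hilb_d(C)$ pull back to a regular sequence cutting out the fibre.
\end{theorem}

Connectedness of $C$ has to be understood geometrically. For a quadratic
extension $L/\kk$ and the $\kk$-curve $C=\bA^1_L$, already $\Hilb_2(C)$ is
disconnected. We use this hypothesis only for the irreducibility of
$\CQuot_d(\cE)$ and $\Iar_d(C)$.

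\subsection{Relation to earlier work}

\subsubsection{The original proof}
The construction in~\cite{Jel} starts from the variety $\CQ(V)$ of completed
quadrics, defined by exterior powers, and from its structure
theory~\cite{Tyr,TK}. The central step is to extend the bundle of self-adjoint
operators over the boundary. For this one proves that $\mathfrak{sl}(V)$
generates the logarithmic tangent bundle, identifies the kernel as the
``anticompatible'' bundle, and computes its orthogonal complement for the trace
pairing. The Iarrobino scheme is then defined for affine $X$ and glued.

None of these steps occurs below. In a Grassmannian the bundle extends by
definition. What remains is to find the limits, which we do from scratch by
Gaussian elimination. For curves we also dispense with the torus degenerations
of~\cite[\S4.4]{Jel} and with the deformations that link the torus-fixed
modules. One \'etale map gives both smoothness and irreducibility, and one
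dimension count treats all fibres of $\tau_C$.

\subsubsection{Sources of the ideas}
Compactifying a symmetric space inside a Grassmannian of the Lie algebra is an
idea of Demazure~\cite{Dem} and De~Concini--Procesi~\cite{DCP}, see
also~\cite{Los,Hiv}. In characteristic zero our variety $Q(V)$ is their
embedding, up to taking orthogonal complements. Our contribution is to base the
Iarrobino scheme on this model and to treat the model by elementary means.

The coordinates in~\S\ref{ssec:patches} are Tyrrell's~\cite{Tyr}, and
recognising such a patch by a retraction is a standard device,
see~\cite[\S2.2]{EJ}. Equations~\eqref{eq:Jy} are the symmetric version of a
matrix in~\cite[\S3.4]{Jel}. For curves we keep several ideas from~\cite{Jel}:
the local comparison with $\bA^1$, the description of the case of $\bA^1$ by
one compatible matrix, the count of quadrics for a fixed chain (done there for
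$\kk[x]/(x^d)$), and the use of miracle flatness and generic reducedness. No
result of the works mentioned in this subsection is used in our proofs.

\section{Preliminaries}

Put $N=\binom{d+1}{2}$. We write $\End$ both for spaces and for bundles of
endomorphisms.

\subsection{Duality and self-adjoint operators}\label{ssec:duality}

Let $V$ be a vector space of dimension $d$, or a vector bundle of rank $d$. A
\emph{full rank quadric} on $V$ is an isomorphism $q\colon V^{\vee}\to V$ with
$q^{\top}=q$. Its \emph{self-adjoint operators} form the subspace, or subbundle,
\[
    J_q=\{x\in\End(V)\ |\ xq=qx^{\top}\}=\{sq^{-1}\ |\ s=s^{\top}\}
\]
of rank $N$. It depends only on the class $[q]$ up to scalars, and
$J_{gqg^{\top}}=gJ_qg^{-1}$ for $g\in\GL(V)$. If $x\in J_q$, then every
polynomial in $x$ lies in $J_q$. If $V$ is a module over a commutative algebra
$S$, then $S$ acts on $V^{\vee}$ by transposes. Hence \emph{$q$ is $S$-linear
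exactly when $S$ acts by elements of $J_q$}.

\begin{example}\label{ex:divisor}
Let $\kk$ be algebraically closed and let $Y$ be an effective divisor of degree
$m$ on a smooth curve. Then $\OO_Y\simeq\kk[T]/(h)$ with $\deg h=m$. Let
$\alpha\colon\OO_Y\to\kk$ be the last coordinate in the basis
$1,T,\ldots,T^{m-1}$. The matrix of the pairing $(a,b)\mapsto\alpha(ab)$ has
ones on the antidiagonal and zeros above it. So this pairing is a symmetric
isomorphism of $\OO_Y$-modules $\OO_Y\to\OO_Y^{\vee}$.
\end{example}

\subsection{Standard facts}

Apart from the basics of scheme theory, we use the following.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:quot} For $\cE$ coherent on a quasi-projective scheme, the Quot
    scheme $\Quot_d(\cE)$ exists and is quasi-projective. For a smooth curve
    $C$, the scheme $\Hilb_d(C)$ is smooth of pure dimension $d$~\cite{Gro}.
\item\label{F:val} A local subring of a field $F$ is dominated by a valuation
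    ring of $F$~\cite[Theorem~10.2]{Mat}.
\item\label{F:etale} Over an algebraically closed field, a morphism of finite
    type schemes that induces an isomorphism of complete local rings at a closed
    point is \'etale, hence open, near that point~\cite[IV, 17.6.3]{EGA}.
\item\label{F:miracle} A morphism between smooth schemes of pure dimensions $a$
    and $b$, whose fibres over closed points have dimension $a-b$, is flat. A
    generically reduced Cohen--Macaulay scheme is
    reduced~\cite[Theorems~23.1 and~17.3]{Mat}.
\item\label{F:push} A flat proper morphism $f$ of Noetherian schemes with
    geometrically integral fibres satisfies
    $f_*\OO=\OO$~\cite[III, 7.8.6--7.8.8]{EGA}.
\end{enumerate}

\section{Completed quadrics in a Grassmannian}

Let $V=\kk^d$, with basis $e_1,\ldots,e_d$ and matrix units $E_{ij}$. Let $\nn$
be the space of strictly lower triangular matrices and let $U=1+\nn$ be the
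corresponding unipotent group.

\subsection{Construction of $Q(V)$}

\begin{definition}
The variety $Q=Q(V)$ is the reduced closure of the image of $q\mapsto J_q$ in
the Grassmannian $G=\Gr(N,\End(V))$ of $N$-dimensional subspaces.
\end{definition}

Thus $Q$ is integral, of dimension at most $N-1$, and stable under conjugation
by $\GL(V)$. Being a scheme-theoretic image, it commutes with field extensions.

For $y=(y_1,\ldots,y_{d-1})$ put
$D(y)=\diag(1,\,y_1,\,y_1y_2,\,\ldots,\,y_1\cdots y_{d-1})$. If all $y_i$ are
invertible, then $J_{D(y)}$ is the space
\begin{equation}\label{eq:Jy}
    J(y)=\{x\ |\ x_{ji}=y_iy_{i+1}\cdots y_{j-1}\,x_{ij}\ \text{ for all }i<j\}.
\end{equation}
These equations express the entries below the diagonal in terms of the others,
and they make sense for \emph{every} $y$. So $y\mapsto J(y)$ is a morphism from
$\bA^{d-1}$ to the standard affine chart
\[
    G^0=\{J\in G\ |\ J\oplus\nn=\End(V)\}.
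\]
This chart is stable under conjugation by $U$.

\subsection{Affine patches}\label{ssec:patches}

We begin with the classical symmetric Gaussian elimination.

\begin{lemma}\label{lem:gauss}
Let $R\supseteq\kk$ be a valuation ring with fraction field $F$. Every
invertible symmetric matrix $q$ over $F$ has the form
$c\cdot(gu)D(y)(gu)^{\top}$, where $c\in F^{\times}$, $g\in\GL_d(\kk)$,
$u\in U(R)$ and $y\in R^{d-1}$.
\end{lemma}

\begin{proof}
We are free to rescale $q$ and to change the basis over $\kk$. Rescale so that
all entries lie in $R$ and one of them is a unit. Since $2$ is invertible, some
$q_{ii}$ or some $q_{ii}+2q_{ij}+q_{jj}$ with $i\neq j$ is a unit. We may
therefore assume that $q_{11}=1$. This settles $d=1$. For $d>1$ we have
\[
    q=\begin{pmatrix}1&0\\v&1\end{pmatrix}
      \begin{pmatrix}1&0\\0&q'\end{pmatrix}
      \begin{pmatrix}1&v^{\top}\\0&1\end{pmatrix}
\]
with $v$ and $q'$ over $R$. By induction $q'=c'(g'u')D(y')(g'u')^{\top}$. Here
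$c'\in R$, because $c'$ is the top left entry of
$(g'u')^{-1}q'(g'u')^{-\top}$. Now take $c=1$ and
\[
    g=\begin{pmatrix}1&0\\0&g'\end{pmatrix},\qquad
    u=\begin{pmatrix}1&0\\(g')^{-1}v&u'\end{pmatrix},\qquad
    y=(c',y').\qedhere
\]
\end{proof}

\begin{proposition}[patches]\label{prop:patches}
The map $\varphi(u,y)=uJ(y)u^{-1}$ is an isomorphism
$U\times\bA^{d-1}\to Q\cap G^0$, and the $\GL_d(\kk)$-conjugates of $Q\cap G^0$
cover $Q$. In particular, $Q$ is smooth of dimension $N-1$.
\end{proposition}

\begin{proof}
For $J\in G^0$ and $i\leq j$, let $s_{ij}(J)$ be the unique element of $J$ in
$E_{ij}+\nn$. Its entries are regular functions on $G^0$. Define a morphism
$G^0\to U\times\bA^{d-1}$, $J\mapsto(u,y)$, by
\[
    ue_i=s_{ii}(J)e_i,\qquad
    y_i=\text{the $(i+1,i)$ entry of }s_{i,i+1}(u^{-1}Ju).
\]
It is left inverse to $\varphi$. Indeed, for $J=uJ(y)u^{-1}$ we have
$s_{ii}(J)=uE_{ii}u^{-1}$, which sends $e_i$ to $ue_i$, and
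$s_{i,i+1}(J(y))=E_{i,i+1}+y_iE_{i+1,i}$. Hence $\varphi$ is a closed immersion
into $G^0$. Its image lies in $Q$, since $\varphi(u,y)=J_{uD(y)u^{\top}}$ when
all $y_i$ are nonzero. The image has dimension $\binom d2+d-1=N-1$, so it is
the whole integral scheme $Q\cap G^0$.

Let $p$ be any point of $Q$. Let $q$ be the generic symmetric matrix and $F$
the field generated by its entries, so that $\OO_{Q,p}\subseteq F$.
By~\ref{F:val} there is a valuation ring $R$ of $F$ with a morphism
$\Spec R\to Q$ that extends $J_q$ and sends the closed point to $p$.
Lemma~\ref{lem:gauss} provides an $R$-point $g\varphi(u,y)g^{-1}$ that also
extends $J_q$. The two agree because $Q$ is separated. So $p$ lies in the
conjugate of $Q\cap G^0$ by $g$.
\end{proof}

\subsection{Points of $Q(V)$}

A \emph{broken quadric} $[q_\bullet]$ on $V$ is a flag
$0=V_0\subsetneq V_1\subsetneq\ldots\subsetneq V_\ell=V$ together with classes
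$[q_i]$ of full rank quadrics on the spaces $V_{i+1}/V_i$. It is
\emph{unbroken} if $\ell=1$. Let $J_{q_\bullet}$ be the space of operators that
preserve the flag and induce an element of $J_{q_i}$ on every $V_{i+1}/V_i$.
These are the \emph{compatible} operators of~\cite{Jel}.

\begin{proposition}[points]\label{prop:points}
The map $[q_\bullet]\mapsto J_{q_\bullet}$ is a bijection from the set of broken
quadrics on $V$ to $Q(\kk)$.
\end{proposition}

\begin{proof}
Given $y\in\kk^{d-1}$, cut $\{1,\ldots,d\}$ into blocks after every $i$ with
$y_i=0$. Equations~\eqref{eq:Jy} say that $x$ is block upper triangular and that
its diagonal block with indices $a,\ldots,b$ is self-adjoint for the full rank
quadric $\diag(1,y_a,\ldots,y_a\cdots y_{b-1})$. Thus $J(y)=J_{q_\bullet}$ for a
broken quadric $[q_\bullet]$. Every broken quadric has this form in some basis:
diagonalise each $q_i$ and scale its first entry to $1$. So the spaces
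$J_{q_\bullet}$ are exactly the conjugates of the spaces $J(y)$. By
Proposition~\ref{prop:patches}, these are the $\kk$-points of $Q$.

It remains to recover $[q_\bullet]$ from $J=J_{q_\bullet}$. Choose a basis as
above, so that $J=J(y)$. Then $J$ contains all $E_{ii}$ and all
$E_{ij}+y_i\cdots y_{j-1}E_{ji}$ with $i<j$. The associative algebra generated
by $J$ thus contains $E_{ij}$, and also $E_{ji}$ when $i,j$ are in the same
block. So it is the algebra of all operators preserving the flag. Consequently,
the $V_i$ are precisely the $J$-invariant subspaces of $V$.

The image of $J$ in $\End(V_{i+1}/V_i)$ is $J_{q_i}$, and it generates this
algebra. If $J_{q_i}=J_{q_i'}$, then
$xq_i'q_i^{-1}=q_i'x^{\top}q_i^{-1}=q_i'q_i^{-1}x$ for every $x\in J_{q_i}$.
Hence $q_i'q_i^{-1}$ is a scalar.
\end{proof}

\section{Compatible families and the Iarrobino scheme}

\subsection{The incidence locus and its points}

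Let $\cV$ be a vector bundle of rank $d$ on a scheme $B$. As $Q$ is stable under
$\GL(V)$, local trivialisations of $\cV$ yield a closed subscheme
$Q(\cV)\subseteq\Gr(N,\End(\cV))$. Let $\pi\colon Q(\cV)\to B$ be the projection
and $\cJ\subseteq\pi^*\End(\cV)$ the tautological subbundle.

Let $\cE$ be a coherent sheaf on $X$ and take $B=\Quot_d(\cE)$. Let $\cM$ be the
universal quotient and let $\cZ\subseteq X\times B$ be defined by its
annihilator, so that $\cZ$ is finite over $B$. The sheaf of algebras
$\cA=\pr_{B*}\OO_{\cZ}$ acts on the rank $d$ bundle $\cV=\pr_{B*}\cM$.

\begin{definition}\label{def:Iar}
The scheme $\CQuot_d(\cE)\subseteq Q(\cV)$ is the zero scheme of
\[
    \pi^*\cA\to\pi^*\End(\cV)/\cJ.
\]
We put $\Iar_d(X)=\CQuot_d(\OO_X)$, and $\tau_X$ is the restriction of $\pi$.
\end{definition}

The target of this map is locally free, so the zero scheme is a closed
subscheme of a Grassmann bundle over $B$. It is therefore projective over $B$,
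and quasi-projective by~\ref{F:quot}. The construction commutes with field
extensions. For families supported in an affine open $\Spec S\subseteq X$, the
sheaf $\cA$ is a quotient of $S\otimes\OO_B$, so the condition says that every
element of $S$ acts by an operator in $\cJ$.

\begin{proposition}\label{prop:IarPoints}
The $\kk$-points of $\Iar_d(X)$ are as described in
Theorem~\ref{thm:existence}.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:points}, a $\kk$-point over $[Z]$ is a broken quadric
on $H^0(\OO_Z)$ such that all multiplication operators lie in $J_{q_\bullet}$.
They preserve the flag exactly when each $V_i$ is an ideal $I_{Z_i}/I_Z$. In
that case $V_{i+1}/V_i=I_{Z_{i+1}}/I_{Z_i}$, and by~\S\ref{ssec:duality} they
induce elements of $J_{q_i}$ exactly when $q_i$ is $\OO_X$-linear.
\end{proof}

This completes the proof of Theorem~\ref{thm:existence}.

\subsection{The case of a smooth curve}\label{ssec:curves}

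Let $\comp=\{(J,x)\ |\ x\in J\}\subseteq Q\times\End(V)$ be the total space of
the tautological bundle. It is smooth and irreducible, of dimension
$2N-1=d^2+d-1$. For every $\kk$-algebra $R$ and every $h\in\kk[T]$,
\begin{equation}\label{eq:powers}
    (J,x)\in\comp(R)\quad\Longrightarrow\quad(J,h(x))\in\comp(R).
\end{equation}
Indeed, the condition $h(x)\in J$ defines a closed subscheme of the reduced
scheme $\comp$, and it holds on the dense set where $J$ has the form $J_q$.

\begin{proof}[Proof of Theorem~\ref{thm:quot}]
We may assume that $\kk$ is algebraically closed. Let $P\to\CQuot_d(\cE)$ be the
$\GL_d$-bundle of bases of $\cV$. Take $p\in P(\kk)$, and let $c_1,\ldots,c_e$
be the points in the support of the corresponding module. Choose an affine
open $\Spec S\subseteq C$ that contains them and on which $\cE$ is trivial. Let
$P_S\subseteq P$ be the open subscheme where the support lies in $\Spec S$. An
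$R$-point of $P_S$ is a triple $(J,\rho,v)$, where
\begin{itemize}
    \item $J\in Q(R)$,
    \item $\rho\colon S\to\End(R^d)$ is a $\kk$-algebra homomorphism with
        $\rho(S)\subseteq J$,
    \item $v$ is an $r$-tuple of generators of the $(S\otimes R)$-module $R^d$.
\end{itemize}
By the Chinese remainder theorem, there is a $t\in S$ such that the values
$t(c_i)$ are distinct and $t-t(c_i)$ is a uniformiser at $c_i$. We claim that
\[
    \psi\colon P_S\to\comp\times\bA^{dr},\qquad
    (J,\rho,v)\mapsto(J,\rho(t),v),
\]
is \'etale at $p$.

Let $I\subseteq S$ be the ideal of $\{c_1,\ldots,c_e\}$ and let
$f=\prod_i(T-t(c_i))$. By the choice of $t$, the substitution $T\mapsto t$ gives
isomorphisms $\kk[T]/(f^n)\simeq S/I^n$ for all $n$. Write $p=(J_0,\rho_0,v_0)$
and let $R$ be a local Artinian $\kk$-algebra with residue field $\kk$. Every
homomorphism $\rho\colon S\to\End(R^d)$ lifting $\rho_0$ kills a power of $I$,
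and every matrix lifting $\rho_0(t)$ is killed by a power of $f$. Hence
$\rho\mapsto\rho(t)$ is a bijection between these two sets of lifts, and
$\rho(S)=\kk[\rho(t)]$. By~\eqref{eq:powers}, the condition $\rho(S)\subseteq J$
is equivalent to $\rho(t)\in J$. By Nakayama's lemma, every lift of $v_0$
generates. So $\psi$ identifies the $R$-points lifting $p$ with those lifting
$\psi(p)$. It thus induces an isomorphism of complete local rings, and the
claim follows from~\ref{F:etale}.

It follows that $P$ is smooth of pure dimension $d^2+d-1+dr$. Hence
$\CQuot_d(\cE)$ is smooth of pure dimension $d(1+r)-1$.

Let $W\subseteq\CQuot_d(\cE)(\kk)$ be the set where the quadric is unbroken and
the support consists of $d$ distinct points. On a dense open subset of $\comp$
the space $J$ has the form $J_q$ and $x$ has $d$ distinct eigenvalues: in the
patch, require that all $y_i$ and the discriminant of $x$ be nonzero. Since
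$\psi$ is open near $p$, every neighbourhood of $p$ contains a point lying
over $W$. As $p$ was arbitrary, $W$ is dense.

At a point of $W$ the module is a sum of $d$ lines with distinct supports. An
$\OO_C$-linear quadric on it is diagonal, and becomes the identity matrix after
rescaling the basis. So $W$ is the image of the morphism
\[
    (c_i,\lambda_i)_{i=1}^d\longmapsto
    \Big((\lambda_i)_i\colon\cE\twoheadrightarrow\bigoplus_i\OO_{c_i},\ \
    J=\{\text{symmetric matrices}\}\Big),
\]
where the $c_i\in C$ are distinct and $0\neq\lambda_i\in\cE^{\vee}|_{c_i}$. Its
source is open in the $d$-th power of the total space of $\cE^{\vee}$, hence
irreducible. Therefore $\CQuot_d(\cE)$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilb}]
The first sentence is the case $\cE=\OO_C$ of Theorem~\ref{thm:quot}, and
$\tau_C$ is projective by construction. Assume for now that $\kk$ is
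algebraically closed, and let $\Phi$ be the fibre over a closed point $[Z]$.

First, $\tau_C$ has a section near $[Z]$. Indeed, extend the functional $\alpha$
of Example~\ref{ex:divisor} to a local section of $\cV^{\vee}$. Here $\cV=\cA$,
and the pairing $\alpha(ab)$ is a symmetric $\cA$-linear map
$\cV\to\cV^{\vee}$. Near $[Z]$ it has an inverse $q$, and $J_q$ is the required
section. At the resulting point of $\Phi$ the differential of $\tau_C$ is
surjective. So $\Phi$ has a smooth point.

Next, $Z$ has finitely many closed subschemes, so only finitely many chains
$Z_\bullet$ occur in $\Phi$. Fix one, of length $\ell$, and let $Y_i$ be the
divisor $Z_i-Z_{i+1}$. Then $I_{Z_{i+1}}/I_{Z_i}\simeq\OO_{Y_i}$. By
Example~\ref{ex:divisor}, the module homomorphisms
$\OO_{Y_i}^{\vee}\to\OO_{Y_i}$ form a vector space of dimension $\deg Y_i$, and
the symmetric ones form a subspace of it. For a fixed flag,
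$[q_\bullet]\mapsto J_{q_\bullet}$ is a morphism. So the closed points of $\Phi$
with this chain are the image of an open subset of a product of projective
spaces, of dimension at most
\[
    \sum_{i=0}^{\ell-1}(\deg Y_i-1)=d-\ell.
\]
On the other hand, every component of $\Phi$ has dimension at least
$(2d-1)-d=d-1$. Exactly one chain has $\ell=1$, so $\Phi$ is irreducible of
dimension $d-1$.

By~\ref{F:miracle} the morphism $\tau_C$ is flat. Local parameters at $[Z]$
therefore pull back to a regular sequence, and $\Phi$ is Cohen--Macaulay. It is
irreducible and has a smooth point, so it is integral by~\ref{F:miracle}.

Now let $\kk$ be arbitrary. Flatness descends from the algebraic closure and
gives the assertion on regular sequences. Every geometric fibre of $\tau_C$ is
a fibre over a closed point after an algebraically closed extension of $\kk$,
so it is integral of dimension $d-1$. Finally, \ref{F:push} gives
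$(\tau_C)_*\OO=\OO$.
\end{proof}

\subsection{Comparison with the exterior power construction}
\label{ssec:comparison}

This subsection serves only to match our schemes with the original ones.
In~\cite{Jel}, the variety $\CQ(V)$ is the closure of the image of
\[
    q\mapsto\Lambda^{\bullet}q=([\Lambda^iq])_i\in
    \prod_{i=1}^d\mathbb{P}(\Sym^2\Lambda^iV).
\]
The compatible bundle is a subbundle of $\End(V)\times\CQ(V)$ whose fibre over a
full rank quadric $q$ is $J_q$. The self-dual Quot scheme is defined over affine
opens $\Spec S\subseteq X$, as the subscheme of $\CQ(\cV)$ on which the action of
$S$ factors through this bundle. The next proposition identifies it with the
scheme of Definition~\ref{def:Iar}.

\begin{proposition}
The assignment $\Lambda^{\bullet}q\mapsto J_q$ extends to a $\GL(V)$-equivariant
isomorphism $\CQ(V)\to Q(V)$. The tautological bundle pulls back to the
compatible bundle.
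\end{proposition}

\begin{proof}
Every entry of the diagonal matrix $\Lambda^iD(y)$ is a monomial divisible by
the top left one. Let $D_i(y)$ be the quotient and put
\[
    \varphi'(u,y)=\big([\Lambda^iu\cdot D_i(y)\cdot\Lambda^iu^{\top}]\big)_i.
\]
This morphism lands in the $U$-stable affine chart of tuples $(p_i)_i$ whose
top left entries are $1$. It has a left inverse on that chart. Namely, for
$j>i$, the entry of the first column of $p_i$ at
$e_1\wedge\ldots\wedge e_{i-1}\wedge e_j$ is $u_{ji}$. After acting by $u^{-1}$,
the diagonal entry of $p_i$ at $e_1\wedge\ldots\wedge e_{i-1}\wedge e_{i+1}$ is
$y_i$. The rest of the proof of Proposition~\ref{prop:patches} applies
unchanged. It shows that $\varphi'$ is an open immersion into $\CQ(V)$ whose
$\GL_d(\kk)$-translates form a cover.

Thus $\Lambda^{\bullet}q\mapsto J_q$ is a birational map that restricts, for
every $g\in\GL_d(\kk)$, to an isomorphism from the $g$-translate of the patch
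$\varphi'$ onto the $g$-translate of the patch $\varphi$. These patches cover
both varieties, so the map is an isomorphism. The remaining claims are
equalities of morphisms from an integral scheme to $G$, and they hold on the
dense locus of full rank quadrics.
\end{proof}

\begin{thebibliography}{DCP83}

\bibitem[DCP83]{DCP}
C.~De~Concini and C.~Procesi.
\newblock Complete symmetric varieties.
\newblock In {\em Invariant theory (Montecatini, 1982)}, volume 996 of
{\em Lecture Notes in Math.}, pages 1--44. Springer, Berlin, 1983.

\bibitem[Dem80]{Dem}
M.~Demazure.
\newblock Limites de groupes orthogonaux ou symplectiques.
\newblock Preprint, Paris, 1980.

\bibitem[EGA]{EGA}
A.~Grothendieck and J.~Dieudonn\'e.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique III$_2$, IV$_4$.
\newblock {\em Publ. Math. IH\'ES}, 17, 1963, and 32, 1967.

\bibitem[EJ08]{EJ}
S.~Evens and B.~F. Jones.
\newblock On the wonderful compactification.
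\newblock arXiv:0801.0456, 2008.

\bibitem[Gro61]{Gro}
A.~Grothendieck.
\newblock Techniques de construction et th\'eor\`emes d'existence en
g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert.
\newblock {\em S\'eminaire Bourbaki}, expos\'e 221, 1961.

\bibitem[Hiv11]{Hiv}
P.~Hivert.
\newblock Equations of some wonderful compactifications.
\newblock {\em Ann. Inst. Fourier}, 61(5):2121--2138, 2011.

\bibitem[Jel25]{Jel}
J.~Jelisiejew.
\newblock The Iarrobino scheme: a self-dual analogue of the Hilbert scheme of
points.
\newblock arXiv:2508.21705, 2025.

\bibitem[Los07]{Los}
I.~V. Losev.
\newblock Demazure embeddings are smooth.
\newblock arXiv:0704.3698, 2007.

\bibitem[Mat86]{Mat}
H.~Matsumura.
\newblock {\em Commutative ring theory}.
\newblock Cambridge University Press, Cambridge, 1986.

\bibitem[TK88]{TK}
A.~Thorup and S.~Kleiman.
\newblock Complete bilinear forms.
\newblock In {\em Algebraic geometry (Sundance, UT, 1986)}, volume 1311 of
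{\em Lecture Notes in Math.}, pages 253--320. Springer, Berlin, 1988.

\bibitem[Tyr56]{Tyr}
J.~A. Tyrrell.
\newblock Complete quadrics and collineations in $S_n$.
\newblock {\em Mathematika}, 3:69--79, 1956.

\end{thebibliography}
\end{document}
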